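\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
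\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\maz}{^{\langle p/2\rangle}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Strong Coresets for Multiple $\ell_p$ Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{strong coreset} for multiple $\ell_p$ regression is a reweighted set of rows that preserves the cost of every candidate solution up to a $(1\pm\eps)$ factor. Woodruff and Yasuda showed that with $d$ features, $\tilde O(\eps^{-2}d)$ rows suffice for $p<2$ and $\tilde O(\eps^{-p}d^{p/2})$ rows suffice for $p>2$, however many responses there are. We give a short proof of their theorem, including its logarithmic factors, failure probability, and running time.

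The proof follows the least squares argument of expanding a square. After a harmless truncation, the cross term $|t-r|^p-|t|^p-|r|^p$ is a Lipschitz function of $\sgn(t)|t|^{p/2}$. One contraction inequality then bounds the expected error of a response at all scales at once, and these bounds add up over the responses. For $p>2$, the argument also removes the logarithms from the $\eps^{-p}d^{p/2}$ term.
\end{abstract}

\section{Introduction}

Row sampling is a standard way to shrink a regression problem before solving it. In $\ell_p$ regression, we are given $\bA\in\R^{n\times d}$ and $\mathbf b\in\R^n$, and we look for a sparse diagonal matrix $\bS$ such that $\norm{\bS(\bA\bx-\mathbf b)}_p^p$ can stand in for $\norm{\bA\bx-\mathbf b}_p^p$. The simplest constructions decide on each row independently.

\begin{Definition}[$\ell_p$ sampling matrix]
Given $q_1,\dots,q_n\in(0,1]$, draw independent variables $s_i$ that equal $1/q_i$ with probability $q_i$ and $0$ otherwise. The \emph{$\ell_p$ sampling matrix} is $\bS=\diag(s_i^{1/p})$.
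\end{Definition}

For one response, probabilities proportional to $\ell_p$ Lewis weights give $(1\pm\eps)$ approximations with $\tilde O(\eps^{-2}d^{\max\{1,p/2\}})$ rows \cite{Lew78,BLM89,LT91,CP15,WY23}.

\subsection{Multiple \texorpdfstring{$\ell_p$}{lp} regression}

With $m$ responses, the target is a matrix $\bB\in\R^{n\times m}$ and the error is measured in the entrywise norm $\norm{\cdot}_{p,p}$.

\begin{Definition}[Strong coreset]
A diagonal matrix $\bS$ is a \emph{strong coreset} with accuracy $\eps$ if
\[
\norm{\bS(\bA\bX-\bB)}_{p,p}^p=(1\pm\eps)\norm{\bA\bX-\bB}_{p,p}^p\qquad\text{for all }\bX\in\R^{d\times m}.
\]
\end{Definition}

There are $dm$ unknowns, so the difficulty is to make $\nnz(\bS)$ independent of $m$.

\subsubsection{The argument for \texorpdfstring{$p=2$}{p=2}}

Let $\bR=\bB-\bA\bX^*$ be an optimal residual and let $\bY=\bA(\bX-\bX^*)$. Clarkson and Woodruff \cite[Section 7.5]{CW13} expand
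\[
\norm{\bS(\bY-\bR)}_F^2=\norm{\bS\bY}_F^2+\norm{\bS\bR}_F^2-2\ip{\bS\bY}{\bS\bR}.
\]
The first term is preserved by a subspace embedding, and the second involves a single fixed matrix. The third is controlled by a second moment, which is a sum over the columns of $\bR$.

\subsubsection{The earlier proof for \texorpdfstring{$p\ne2$}{p != 2}}

Woodruff and Yasuda \cite{WY24} take a different route, building on active regression \cite{MMWY22}. They first bound high moments of the error for one response on a ball of a given radius. This involves stacking $\bS\bA$ with an auxiliary matrix to control its Lewis weights, dividing the rows into three classes, and chaining on one class with entropy bounds from earlier work. A union bound over radii follows. Large radii, and the columns on which the union bound fails, are then handled separately using the Lewis weight subspace embedding theorem. We know of no simpler proof in the literature.

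\subsection{Strong coresets for multiple \texorpdfstring{$\ell_p$}{lp} regression}

Throughout, $p\in[1,\infty)$ is fixed and $P=\max\{p,2\}$. Constants $C,c>0$, implied constants, and degrees of polynomials depend only on $p$. Logarithms are to base $2$, and $\tilde O$ in a running time hides powers of $\log(nmd/\eps\delta)$.

\begin{Theorem}[Strong coresets; cf.\ {\cite[Theorem 1.4]{WY24}}]\label{thm:main}
Let $\bA\in\R^{n\times d}$, $\bB\in\R^{n\times m}$, and $\eps,\delta\in(0,1)$. In $\tilde O(\nnz(\bA)+\nnz(\bB)+\poly(d))$ time, one can compute a matrix $\bS$ which, with probability at least $1-\delta$, is a strong coreset with accuracy $\eps$ and has
\[
\nnz(\bS)=O(d^{P/2})\left[\frac{(\log 2d)^2\log(2d/\eps)}{\eps^{P}}+\frac{\log(1/\delta)}{\eps^2}\right].
\]
\end{Theorem}

This is the bound of \cite{WY24} for $p<2$. For $p>2$ it is slightly better in $\delta$, and Remark \ref{rem:sharp} improves it further. The size bound is proved in Section \ref{sec:strong} and Appendix \ref{sec:rad} from general probabilistic inequalities, without assuming any $\ell_p$ embedding theorem. The running time is stated in \cite{WY24} without a proof, and we supply one in Appendix \ref{sec:time}.

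\subsubsection{Expanding the square}

We show that the argument for $p=2$ works for every $p$. Write $t\maz=\sgn(t)|t|^{p/2}$ for the Mazur map. Up to an error of $O(\eps)(|t|^p+|r|^p)$,
\[
|t-r|^p=|t|^p+|r|^p+\psi_r(t),
\]
where $\psi_r$ is Lipschitz in the variable $t\maz$, with constant $O(\eps^{1-P/2})|r|^{p/2}$. By the contraction principle, we may replace $\psi_r(t)$ by the corresponding multiple of $t\maz$. The resulting process is homogeneous, so it only has to be bounded on the unit ball. There it is controlled by the same entropy integral as the term $|t|^p$. This integral does not involve $\bB$, and it is the only place where we use chaining.

\subsubsection{Summing over the responses}

We do not know how $\bY$ distributes its mass among the columns. We therefore subtract a penalty inside the supremum, and prove for each column $\br$ of $\bR$ that
\[
\E\sup_{\by=\bA\bx}\Big[\pm\sum_i(s_i-1)\psi_{r_i}(y_i)-\eps\norm{\by}_p^p\Big]=O(\eps)\norm{\br}_p^p.
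\]
Homogeneity reduces the optimization over $\norm{\by}_p$ to maximizing a quadratic. Linearity of expectation then removes the dependence on $m$. The failure probability enters only once, through Talagrand's inequality at the end.

\subsubsection{Related techniques}

Parulekar, Parulekar, and Price \cite{PPP21} used contraction to remove the response vector for $p=1$. Lin, Mirrokni, and Woodruff \cite{LMW26} split the loss into low-rank, residual, and interaction terms and apply vector contraction, for the different problem of $\ell_p$ subspace approximation with $p<2$. Our truncation serves the same purpose as the partition by sensitivity of \cite{MMWY22}, but it is a statement about two real numbers. Contraction with a penalty is due to Meir and Zhang \cite{MZ03}, and the self-bounding step \eqref{eq:self} is Rudelson's \cite{Rud99}. The entropy bound is essentially that of \cite{BLM89,LT91}. We derive it by iterated covering, as in Jambulapati, Lee, Liu, and Sidford \cite{JLLS24}, who also work with the square root of the loss. Our contribution is the reduction of the responses to this one classical estimate.

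\subsection{Open directions}

For $p\ge2$, the cross term can be bounded with no chaining at all (Remark \ref{rem:sharp}). What remains is the case $\bB=0$, for which Cohen and Peng \cite{CP15} asked for an elementary proof.

\begin{Question}
Is there an equally short proof of Theorem \ref{thm:main} that avoids chaining altogether?
\end{Question}

\section{Preliminaries}

\subsection{\texorpdfstring{$\ell_p$}{lp} Lewis weights}

\begin{Definition}[One-sided Lewis weights \cite{JLS22}]
A vector $\bw\in\R^n_{>0}$ consists of \emph{one-sided $\ell_p$ Lewis weights} for $\bA$ if each $w_i$ is at least the $i$th leverage score of $\bW^{1/2-1/p}\bA$, where $\bW=\diag(\bw)$. We write $T=\norm{\bw}_1$ and $D=T^{1/2-1/P}$, so that $D^pT=T^{P/2}$.
\end{Definition}

\begin{Theorem}[\cite{CP15,JLS22}]\label{thm:lewis}
One-sided $\ell_p$ Lewis weights with $T=O(d)$ exist, and can be computed with probability $1-\delta$ in $\tilde O(\nnz(\bA)+\poly(d))$ time.
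\end{Theorem}

In the analysis, we restrict $\bx$ to the row space of $\bA$, which only decreases $d$. (If $\bA=0$, all terms involving $\bA$ below vanish.) We then choose coordinates in which $\bA^\top\bW^{1-2/p}\bA=\bI$. The vectors $\bu_i=w_i^{-1/p}\bA^\top\be_i$ satisfy
\begin{equation}\label{eq:position}
(\bA\bx)_i=w_i^{1/p}\ip{\bu_i}{\bx},\qquad\norm{\bu_i}_2\le1,\qquad\sum_iw_i\bu_i\bu_i^\top=\bI,
\end{equation}
and taking traces gives $T\ge d$. The quantity $\norm{\bx}_2^2=\sum_iw_i\ip{\bu_i}{\bx}^2$ is at most $\norm{\bx}_2^{2-p}\norm{\bA\bx}_p^p$ for $p\le2$. By H\"older's inequality, it is at most $D^2\norm{\bA\bx}_p^2$ for $p>2$. In both cases,
\begin{equation}\label{eq:radius}
\norm{\bx}_2\le D\norm{\bA\bx}_p,\qquad\abs{(\bA\bx)_i}^p\le D^pw_i\norm{\bA\bx}_p^p.
\end{equation}

\subsection{Sensitivities}

For a matrix $\bM$, let $v_i(\bM)=\norm{\be_i^\top\bM}_p^p/\norm{\bM}_{p,p}^p$, with $0/0=0$. The \emph{sensitivity} of row $i$ is $\rho_i=\sup_\bX v_i(\bA\bX-\bB)$. Fix a minimizer $\bX^*$ of $\norm{\bA\bX-\bB}_{p,p}$ and let $\bR=\bB-\bA\bX^*$. For any $\bX$, the matrix $\bY=\bA(\bX-\bX^*)$ satisfies
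\begin{equation}\label{eq:center}
\bA\bX-\bB=\bY-\bR,\qquad\norm{\bR}_{p,p}\le\norm{\bY-\bR}_{p,p},\qquad\norm{\bY}_{p,p}\le2\norm{\bY-\bR}_{p,p}.
\end{equation}
Applying \eqref{eq:radius} to each column of $\bY$ gives $v_i(\bY)\le D^pw_i$. Hence
\begin{equation}\label{eq:sens}
\rho_i\le C\big(D^pw_i+v_i(\bR)\big),\qquad\sum_i\rho_i\le CT^{P/2}.
\end{equation}

\subsection{Contraction and concentration}

Below, $\sigma_1,\sigma_2,\dots$ are independent uniform signs, independent of $\bS$.

\begin{Lemma}[Contraction with a penalty \cite{MZ03}]\label{lem:contract}
Let $F,\phi_i,\chi_i$ be finitely many real functions on a set, with $\abs{\phi_i(x)-\phi_i(x')}\le\abs{\chi_i(x)-\chi_i(x')}$ for all $i,x,x'$. Then
\[
\E\sup_x\Big[F(x)+\sum_i\sigma_i\phi_i(x)\Big]\le\E\sup_x\Big[F(x)+\sum_i\sigma_i\chi_i(x)\Big].
\]
\end{Lemma}
\begin{proof}
Replace one $\phi_i$ at a time, fixing the other signs and absorbing their terms into $F$. The average over $\sigma_i$ equals $\frac12\sup_{x,x'}[F(x)+F(x')+\abs{\phi_i(x)-\phi_i(x')}]$, which does not decrease when $\chi_i$ replaces $\phi_i$.
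\end{proof}

\begin{Theorem}[Talagrand's inequality {\cite[Theorem 1.1(c)]{KR05}}]\label{thm:talagrand}
Let $\xi_1,\dots,\xi_k$ be independent and centered. Let $\mathcal F\subseteq\R^k$ be such that every $f\in\mathcal F$ has $\max_i\abs{\xi_if_i}\le\beta$ and $\sum_i\E(\xi_if_i)^2\le\beta$. Then $Z=\sup_{f\in\mathcal F}\abs{\sum_i\xi_if_i}$ satisfies, for $t>0$,
\[
\Pr\{Z\ge\E Z+t\}\le\exp\Big(-\frac{t^2}{\beta(2+4\E Z+3t)}\Big).
\]
\end{Theorem}

\section{Strong coresets}\label{sec:strong}

\begin{Theorem}[Sampling guarantee]\label{thm:sample}
Let $\bw$ be one-sided $\ell_p$ Lewis weights for $\bA$. Let $\eta=c\eps$ for a small enough $c$, and set
\[
\alpha=\frac{\eta^P}{D^p(\log2d)^2\log(2T/\eta)},\qquad\beta=\frac{\eta^2}{\log(2/\delta)}.
\]
If $q_i\ge\min\{1,w_i/\alpha+\rho_i/\beta\}$ for all $i$, then the $\ell_p$ sampling matrix $\bS$ is a strong coreset with accuracy $\eps$ with probability at least $1-\delta$.
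\end{Theorem}

The size bound of Theorem \ref{thm:main} follows. Indeed, with $T=O(d)$ and the smallest allowed $q_i$, \eqref{eq:sens} gives $\sum_iq_i\le T/\alpha+CT^{P/2}/\beta$. By a Chernoff bound, $\nnz(\bS)\le2\sum_iq_i+O(\log(2/\delta))$ with probability $1-\delta$.

The proof uses two lemmas. The first is our substitute for expanding the square.

\begin{Lemma}[Cross term]\label{lem:scalar}
For each $r\in\R$ there is a function $\psi_r$ with $\psi_r(0)=0$ such that, for all $t,t'\in\R$,
\begin{align}
\big\lvert|t-r|^p-|t|^p-|r|^p-\psi_r(t)\big\rvert&\le C\eta(|t|^p+|r|^p),\label{eq:expand}\\
\abs{\psi_r(t)-\psi_r(t')}&\le C\eta^{1-P/2}|r|^{p/2}\,\big\lvert t\maz-(t')\maz\big\rvert.\label{eq:lip}
\end{align}
\end{Lemma}
\begin{proof}
Take $\psi_0=0$ and $\psi_r(t)=|r|^p\psi_1(t/r)$, so that it suffices to treat $r=1$. The function $g(t)=|t-1|^p-|t|^p-1$ has $g(0)=0$ and $\abs{g'(t)}\le C(1+|t|)^{p-2}$ almost everywhere. This is clear for $|t|\le2$, and follows from the mean value theorem otherwise. Define
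\[
\psi_1(t)=\int_0^tg'(u)\,\mathbf 1\{\eta\le|u|\le1/\eta\}\,du.
\]
We have $\abs{g'(u)}\le C$ for $|u|<\eta$ and $\abs{g'(u)}\le C\eta|u|^{p-1}$ for $|u|>1/\eta$, which gives \eqref{eq:expand}. On the remaining range, $|u|\le(1+|u|)^2\le4|u|/\eta$. Thus $\abs{g'(u)}\le C\eta^{1-P/2}|u|^{p/2-1}$ there, and integrating gives \eqref{eq:lip}.
\end{proof}

Rows with $q_i=1$ cause no error, so let $J=\{i:q_i<1\}$. For $i\in J$, we have $w_i/q_i\le\alpha$ and $\rho_i/q_i\le\beta$. Define
\[
\bh(\bx)=\big((\bS\bA\bx)_i\maz\big)_{i\in J},\qquad H=\{\bh(\bx):\norm{\bA\bx}_p\le1\},\qquad\mu=\frac1T\sum_{i\in J}s_iw_i.
\]
The second lemma does not involve $\bB$. It is proved in Appendix \ref{sec:rad}.

\begin{Lemma}[Rademacher processes]\label{lem:rad}
Let $\kappa^2=\alpha D^p(\log2d)^2\log(2T/\alpha)$. For every outcome of $\bS$ and every $\bz\in\R^J$,
\begin{align}
\E_\sigma\sup_{\bh\in H}\Big\lvert\sum_{i\in J}\sigma_ih_i^2\Big\rvert&\le C\kappa\sqrt{1+\mu}\,\sup_{\bh\in H}\norm{\bh}_2,\label{eq:quad}\\
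\E_\sigma\sup_{\bh\in H}\Big\lvert\sum_{i\in J}\sigma_iz_ih_i\Big\rvert^2&\le C\kappa^2(1+\mu)\norm{\bz}_2^2.\label{eq:lin}
\end{align}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Our choice of $\alpha$ gives $\kappa^2\le C\eta^P$. All sums over $i$ in this proof run over $J$. We bound three errors in expectation and then combine them.

\emph{The subspace.} Let $\Delta_1=\sup_{\norm{\bA\bx}_p\le1}\abs{\sum_i(s_i-1)\abs{(\bA\bx)_i}^p}$. Note that $\norm{\bh}_2^2\le1+\Delta_1$ on $H$ and that $\E\mu\le1$. Symmetrization, \eqref{eq:quad}, and Cauchy--Schwarz give
\begin{equation}\label{eq:self}
\E\Delta_1\le2\,\E\sup_{\bh\in H}\Big\lvert\sum_i\sigma_ih_i^2\Big\rvert\le C\kappa\sqrt{1+\E\Delta_1}.
\end{equation}
Hence $\E\Delta_1\le C\eta$.

\emph{The residual.} Let $\Delta_2=\abs{\sum_i(s_i-1)v_i(\bR)}$. Since $v_i(\bR)\le\rho_i$, we have $\E\Delta_2^2\le\sum_iv_i(\bR)^2/q_i\le\beta$. Hence $\E\Delta_2\le\eta$.

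\emph{The cross term.} For $\br\in\R^n$, let
\[
Z^\pm(\br)=\sup_{\bx}\Big[\pm\sum_i(s_i-1)\psi_{r_i}\big((\bA\bx)_i\big)-\eta\norm{\bA\bx}_p^p\Big],
\]
which is nonnegative since we may take $\bx=0$. Put $z_i=(s_i|r_i|^p)^{1/2}$ and $\Gamma=\sup_{\bh\in H}\abs{\sum_i\sigma_iz_ih_i}$. Then
\begin{align*}
\E Z^\pm(\br)
&\le\E\sup_\bx\Big[2\sum_i\sigma_is_i\psi_{r_i}\big((\bA\bx)_i\big)-\eta\norm{\bA\bx}_p^p\Big]&&\text{symmetrization}\\
&\le\E\sup_\bx\Big[C\eta^{1-P/2}\sum_i\sigma_iz_ih_i(\bx)-\eta\norm{\bA\bx}_p^p\Big]&&\text{\eqref{eq:lip} and Lemma \ref{lem:contract}, given $\bS$}\\
&\le\E\sup_{t\ge0}\big[C\eta^{1-P/2}\Gamma t-\eta t^2\big]&&t=\norm{\bA\bx}_p^{p/2}\\
&\le C\eta^{1-P}\,\E\Gamma^2.
\end{align*}
In the first line, we replace each $1$ by an independent copy of $s_i$ using Jensen's inequality, insert signs, and give half of the penalty to each copy. For $i\in J$, independence gives $\E[s_i\mu]\le1+w_i/(q_iT)\le2$. So \eqref{eq:lin} yields $\E\Gamma^2\le C\eta^P\norm{\br}_p^p$, and therefore
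\[
\E Z^\pm(\br)\le C\eta\norm{\br}_p^p.
\]
Summing over the columns of $\bR$ shows that
\[
\Delta_3=\frac1{\norm{\bR}_{p,p}^p}\sum_{j=1}^m\big(Z^+(\bR\be_j)+Z^-(\bR\be_j)\big)
\]
has $\E\Delta_3\le C\eta$. If $\bR=0$, we take $\Delta_3=0$.

\emph{Combining the errors.} Apply \eqref{eq:expand} to each entry of $\bY-\bR$, and use $\abs{s_i-1}\le s_i+1$ on the remainders. For every $\bX$, this gives
\begin{align*}
\Big\lvert\sum_i(s_i-1)\norm{\be_i^\top(\bY-\bR)}_p^p\Big\rvert
&\le(\Delta_1+\eta)\norm{\bY}_{p,p}^p+(\Delta_2+\Delta_3)\norm{\bR}_{p,p}^p\\
&\qquad+C\eta\big[(2+\Delta_1)\norm{\bY}_{p,p}^p+(2+\Delta_2)\norm{\bR}_{p,p}^p\big].
\end{align*}
By \eqref{eq:center}, the worst relative error $Z=\sup_\bX\abs{\sum_i(s_i-1)v_i(\bA\bX-\bB)}$ is thus at most $C(\eta+\Delta_1+\Delta_2+\Delta_3)$. So $\E Z\le\eps/2$ when $c$ is small.

Finally, the numbers $f_i=v_i(\bA\bX-\bB)$ satisfy $f_i/q_i\le\beta$ and $\sum_if_i\le1$. Theorem \ref{thm:talagrand} therefore applies with $\xi_i=s_i-1$, and gives $\Pr\{Z\ge\eps\}\le\exp(-\eps^2/(22\beta))\le\delta$.
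\end{proof}

\begin{Remark}
This also recovers the form of the result in \cite[Theorem 3.1]{WY24}. If $\bw$ is $\gamma$-one-sided in their sense, then $\bw/\gamma$ is one-sided. The derivation of \eqref{eq:sens} works for the residual of any $O(1)$-approximate solution. The factor $\log(2T/\eta)$ can be replaced by $\log2n$ (Remark \ref{rem:logn}).
\end{Remark}

\appendix

\section{Rademacher process bounds}\label{sec:rad}

We fix the outcome of $\bS$ and prove Lemma \ref{lem:rad}. The only facts about $\alpha$ that we use are $\alpha\le1$ and $s_iw_i\le\alpha$ for $i\in J$.

\subsection{Preliminaries}

Let $N(K,\norm{\cdot},t)$ be the least number of sets of diameter at most $t$ that cover $K$. Let $B_2$ be the Euclidean unit ball of $\R^d$, and let $\bg$ be a standard Gaussian vector.

\begin{Theorem}[Dudley's inequality, integrated from {\cite[Theorem 8.1.6]{Ver18}}]\label{thm:dudley}
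Suppose that $0\in H\subseteq\R^J$ and that $a:H\to\R^J$ satisfies $a(0)=0$ and $\norm{a(\bh)-a(\bh')}_2\le L\norm{\bh-\bh'}_\infty$. Then
\[
\Big(\E_\sigma\sup_{\bh\in H}\ip{\sigma}{a(\bh)}^2\Big)^{1/2}\le CL\,\mathcal E,\qquad\text{where }\mathcal E=\int_0^\infty\sqrt{\log N(H,\norm{\cdot}_\infty,t)}\,dt.
\]
\end{Theorem}

\begin{Theorem}[Dual Sudakov inequality {\cite[Section 3.3]{LT91}}]\label{thm:sudakov}
Every norm on $\R^d$ satisfies $\log N(B_2,\norm{\cdot},t)\le C(\E\norm{\bg})^2/t^2$ for all $t>0$.
\end{Theorem}

\subsection{The entropy integral}

\begin{proof}[Proof of Lemma \ref{lem:rad}]
Theorem \ref{thm:dudley} applies to $a(\bh)=(h_i^2)_i$ with $L=2\sup_H\norm{\bh}_2$, and to $a(\bh)=(z_ih_i)_i$ with $L=\norm{\bz}_2$. So it suffices to show that $\mathcal E\le C\kappa\sqrt{1+\mu}$.

Let $\ell=P+\log(T/\alpha)$ and $\Lambda=\ell(1+\mu)$, and define
\[
\norm{\bx}_*=\max\Big\{\max_{i\in J}\,(s_iw_i/\alpha)^{1/p}\abs{\ip{\bu_i}{\bx}},\ \Big(\sum_{i=1}^nw_i\abs{\ip{\bu_i}{\bx}}^\ell\Big)^{1/\ell}\Big\}.
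\]
By \eqref{eq:position},
\begin{equation}\label{eq:star}
\abs{(\bS\bA\bx)_i}\le\alpha^{1/p}\norm{\bx}_*\quad(i\in J),\qquad\norm{\bx}_*\le\norm{\bx}_2.
\end{equation}
Since $s_iw_i/\alpha\le1$ and $\ell\ge p$, Gaussian moments give $\E\norm{\bg}_*^\ell\le\ell^{\ell/2}(T+T\mu/\alpha)$. Hence $(\E\norm{\bg}_*)^2\le4\Lambda$.

Let $K=\{\bx:\norm{\bA\bx}_p\le1\}\subseteq DB_2$ and $M(t)=N(K,\norm{\cdot}_*,t)$. We claim that
\begin{equation}\label{eq:cover}
\log M(D\tau^{P/p})\le C\min\{\Lambda/\tau^2,\ d\log(2/\tau)\}\qquad\text{for }0<\tau\le1.
\end{equation}
The second bound is the usual volume estimate for $B_2$. For $p\ge2$, the first is Theorem \ref{thm:sudakov}.

For $p<2$, we have $D=1$ and $M(t)=1$ for $t\ge2$. Let $t<2$, and let $\bx$ be the difference of two points in a subset of $K$ of $\norm{\cdot}_*$-diameter at most $2t$. Splitting the sum according to whether $\abs{\ip{\bu_i}{\bx}}\le2t$, we get
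\[
\norm{\bx}_2^2=\sum_iw_i\ip{\bu_i}{\bx}^2\le(2t)^{2-p}\norm{\bA\bx}_p^p+(2t)^{2-\ell}\norm{\bx}_*^\ell\le Ct^{2-p}.
\]
So the subset lies in a Euclidean ball of radius $Ct^{1-p/2}$, and Theorem \ref{thm:sudakov} gives $\log M(t)\le\log M(2t)+C\Lambda t^{-p}$. Summing the geometric series gives $\log M(t)\le C\Lambda t^{-p}$, which proves \eqref{eq:cover}.

It remains to pass from $K$ to $H$. For real $a,b$, the difference $\abs{a\maz-b\maz}$ is at most $2|a-b|^{p/2}$ if $p\le2$, and at most $\frac p2\max\{|a|,|b|\}^{p/2-1}|a-b|$ if $p>2$. By \eqref{eq:star}, the map $\bh(\cdot)$ therefore sends a subset of $K$ of diameter at most $D\tau^{P/p}$ to a set of $\ell_\infty$-diameter at most $P\sqrt{\alpha D^p}\,\tau$. Also, $H$ itself has diameter at most $2\sqrt{\alpha D^p}$. Thus
\[
\mathcal E\le C\sqrt{\alpha D^p}\left(\int_0^{1/d}\sqrt{d\log(2/\tau)}\,d\tau+\int_{1/d}^1\frac{\sqrt\Lambda}{\tau}\,d\tau\right)\le C\sqrt{\alpha D^p\Lambda}\,\log2d\le C\kappa\sqrt{1+\mu}.\qedhere
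\]
\end{proof}

\begin{Remark}\label{rem:logn}
The same proof works with $\norm{\bx}_*=\max_{i\le n}\abs{\ip{\bu_i}{\bx}}$ and $\Lambda=\log2n$, where now $\norm{\bx}_2^2\le\norm{\bx}_*^{2-p}\norm{\bA\bx}_p^p$ for $p<2$.
\end{Remark}

\begin{Remark}[A sharper bound for $p>2$]\label{rem:sharp}
For $p\ge2$, the map $t\mapsto t\maz$ is Lipschitz on the range $|t|\le\alpha^{1/p}D$ given by \eqref{eq:star}. The contraction principle \cite[Theorem 4.12]{LT91} then gives
\[
\E_\sigma\Gamma^2\le C(\alpha^{1/p}D)^{p-2}\,D^2\,\E_\sigma\Big\lVert\sum_{i\in J}\sigma_iz_i(s_iw_i)^{1/p}\bu_i\Big\rVert_2^2\le C\alpha D^p\norm{\bz}_2^2.
\]
So the cross term only needs $\alpha D^p\le\eta^p$, while \eqref{eq:self} only needs $\kappa\le C\eta$. Taking the largest such $\alpha$ gives strong coresets of size
\[
O(d^{p/2})\Big[\eps^{-p}+\eps^{-2}\big((\log2d)^2\log(2d/\eps)+\log(1/\delta)\big)\Big].
\]
When the first term dominates, this matches the $\Omega(\eps^{-p}d^{p/2})$ lower bound of \cite[Theorem 5.1]{WY24}.
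\end{Remark}

\section{Running time}\label{sec:time}

We count arithmetic operations on reals. Rows that vanish in both $\bA$ and $\bB$ are deleted, and zero columns of $\bB$ are never touched. Given Theorem \ref{thm:lewis}, it remains to estimate the sensitivities. Call $\hat\rho\in\R^n$ a vector of \emph{$Q$-scores} if $\hat\rho_i\ge\rho_i$ for all $i$ and $\sum_i\hat\rho_i\le Q$.

\begin{Lemma}\label{lem:scores}
With probability $1-\delta$, one can compute
\begin{enumerate}
\item[(a)] for $p\le2$, $O(d)$-scores in $\tilde O(\nnz(\bA)+\nnz(\bB)+\poly(d))$ time;
\item[(b)] for $p>2$, $O(d^{p/2})$-scores in $\tilde O(\nnz(\bB)+\poly(n,d))$ time;
\item[(c)] for $p>2$, $(\poly(d)\log2m)$-scores in $\tilde O(\nnz(\bA)+\nnz(\bB)+\poly(d))$ time.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of the running time in Theorem \ref{thm:main}]
For $p\le2$, use (a) in Theorem \ref{thm:sample}. For $p>2$, first use (c) with accuracy $\eps/3$, and let $Q=\poly(d)\log2m$. The sample exceeds the claimed size by at most $O(Q\eps^{-2}\log(2/\delta))$ rows. If $\eps^{2-p}\ge Q\log(2/\delta)$, this excess is $O(\eps^{-p})$ and we are done. Otherwise $1/\eps\le(Q\log(2/\delta))^{1/(p-2)}$, so the sample has $\poly(d,\log2m,\log(2/\delta))$ rows. We then sample from it once more with accuracy $\eps/3$, using (b), and multiply the two sampling matrices.
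\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scores}]
Success probability $2/3$ is enough. To amplify it, make $O(\log(2/\delta))$ independent runs, replace by zero any run that exceeds its bound on the time or the sum, and take entrywise medians. This at most doubles the sum.

\emph{An implicit residual.} We fit weighted least squares on a leverage score sample, as in \cite{DMM06}. Take $\bw$ from Theorem \ref{thm:lewis}. Draw independent $t_i$ equal to $1/\pi_i$ with probability $\pi_i=\min\{1,Cw_i\log2d\}$ and $0$ otherwise. By the matrix Chernoff bound \cite[Theorem 1.1]{Tro12} and Markov's inequality, with probability $0.9$ only $O(d\log2d)$ of the $t_i$ are nonzero, and
\[
\tfrac12\bI\preceq\bM:=\sum_it_iw_i\bu_i\bu_i^\top\preceq2\bI,\qquad\sum_it_iw_i\le CT,\qquad\sum_it_i\norm{\be_i^\top\bR}_p^p\le C\norm{\bR}_{p,p}^p.
\]
Let $\bOm=\diag(t_iw_i^{1-2/p})$, $\bZ=(\bA^\top\bOm\bA)^+\bA^\top\bOm$, and $\hat\bR=\bB-\bA\bZ\bB$. The matrix $\bZ$ has $O(d\log2d)$ nonzero columns and takes $\poly(d)$ time to compute. We never form $\hat\bR$, but we can multiply it by a vector on either side in $O(\nnz(\bA)+\nnz(\bB)+\poly(d))$ time.

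The product $\bA\bZ$ does not depend on the coordinates, so we analyze it in those of \eqref{eq:position}. Let $p'$ be the conjugate exponent. For a unit vector $\bx$, the $\ell_{p'}$ norm of $(\ip{\bu_i}{\bx})_i$ with weights $t_iw_i$ is at most $CD$. This follows from $\abs{\ip{\bu_i}{\bx}}\le1$ and $\bM\preceq2\bI$ when $p'\ge2$, and from H\"older's inequality when $p'<2$. So for any $\br\in\R^n$,
\[
\ip{\bx}{\bM\bZ\br}=\sum_it_iw_i^{1/p'}r_i\ip{\bu_i}{\bx}\le CD\Big(\sum_it_i|r_i|^p\Big)^{1/p},
\]
and $\norm{\bZ\br}_2$ obeys a bound of the same form. Since $\bR-\hat\bR=\bA\bZ\bR$, summing over the columns gives $\norm{\be_i^\top(\bR-\hat\bR)}_p^p\le CD^pw_i\norm{\bR}_{p,p}^p$. In particular, $\norm{\hat\bR}_{p,p}^p\le Cd^{P/2}\norm{\bR}_{p,p}^p$, and \eqref{eq:sens} gives
\[
\rho_i\le C\big(D^pw_i+d^{P/2}v_i(\hat\bR)\big).
\]
It thus suffices to overestimate the numbers $v_i(\hat\bR)$, with sum $O(1)$ in (a) and (b).

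We use stable sketches \cite{Ind06}. If $\bg$ has i.i.d.\ symmetric $a$-stable entries with $1\le a\le2$, then $\ip{\by}{\bg}$ is distributed as $\norm{\by}_ag_1$. So medians of $\abs{\ip{\by}{\bg}}$ over $O(\log2k)$ draws estimate the $\ell_a$ norms of $k$ fixed vectors within constant factors, with probability $0.99$.

\emph{Part (a).} Apply the sketch with $a=p$ to the rows of $\hat\bR$, and normalize.

\emph{Part (b).} The sketch with $a=2$, applied to the columns, gives numbers $c_j$ with $\norm{\hat\bR\be_j}_p^p\le c_j\le Cn^{p/2}\norm{\hat\bR\be_j}_p^p$. Draw a column $j$ with probability proportional to $c_j$, and compute it exactly. The estimator $\abs{\hat\bR_{ij}}^p\sum_{l}c_{l}/c_j$ has mean $\norm{\be_i^\top\hat\bR}_p^p$ and is at most $Cn^{p/2}\norm{\hat\bR}_{p,p}^p$. By Hoeffding's inequality, with probability $0.99$ the averages $b_i$ over $Cn^{p+3}$ draws are all within $\norm{\hat\bR}_{p,p}^p/(2n)$ of their means. Then $v_i(\hat\bR)\le2b_i/\sum_lb_l+1/n$.

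\emph{Part (c).} Divide the rows into $O(\log2m)$ classes such that, within a class, every row of $\bB$ has between $k$ and $2k$ nonzero entries for some $k\ge0$. Deleting rows can only increase the sensitivities of the others. So it suffices to find $\poly(d)$-scores for each class as a separate instance, with failure probability $\delta/O(\log2m)$.

Within a class, $\bZ\bB$ vanishes outside a set of $O(kd\log2d)$ columns. Outside this set, $\hat\bR$ equals $\bB$ and can be read directly. Split the set into at most $\lceil k/d\rceil$ blocks of $O(d^2\log2d)$ columns each, and sketch the Euclidean row norms of $\hat\bR$ in each block. On a block, the $\ell_2$ and $\ell_p$ norms differ by a $\poly(d)$ factor. We therefore obtain every $\norm{\be_i^\top\hat\bR}_p^p$ within a $\poly(d)$ factor, in time
\[
\tilde O\Big(\nnz(\bB)+\lceil k/d\rceil\big(\nnz(\bA)+n+\poly(d)\big)\Big).
\]
Since $\nnz(\bA)\le nd$ and $nk\le\nnz(\bB)$, this is $\tilde O(\nnz(\bA)+\nnz(\bB))$ once $n$ exceeds a fixed polynomial in $d$. For smaller classes, we output $\hat\rho_i=1$.
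\end{proof}

\end{document}
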